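\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Def}[1]{\textbf{#1}}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\renewcommand{\P}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ga}{\Gamma}
\newcommand{\Sy}{\Sigma}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\newcommand{\ul}{\underline}
\newcommand{\HQ}{\mathrm{HQ}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Tc}{\mathrm T^c}
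\newcommand{\As}{\mathrm{As}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\RLie}{\mathrm{RLie}}
\newcommand{\PL}{\mathrm{PreLie}}
\newcommand{\Br}{\mathrm{Brace}}
\newcommand{\Dend}{\mathrm{Dend}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[The comparison theorem in any characteristic]{Quillen cohomology of divided power algebras: the comparison theorem in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A morphism of operads induces an enveloping functor between categories of divided power algebras, and a comparison map in Quillen cohomology. We give a necessary and sufficient condition, over any field, for this map to be an isomorphism, and show that it can be tested in degrees $1$ and $2$ with trivial coefficients. Dokas, Frankland and Ikonicoff proved the isomorphism for good triples of operads in characteristic zero, and asked for the right hypotheses in positive characteristic. We prove that it holds in every characteristic when the middle operad is $\Sigma$-projective, and that it fails for some triple in each positive characteristic. We also treat Beck modules that do not come from the enveloping algebra, and apply the criterion to Lie, pre-Lie, brace and dendriform algebras.
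\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cohomology theory of Barr--Beck and Quillen \cite{BB69,Qui67} exists for every algebraic structure. It is often computed by passing to an enveloping algebra of another kind. The model is the theorem of Cartan and Eilenberg which identifies the cohomology of a Lie algebra with the Hochschild cohomology of its enveloping algebra \cite[XIII.5.1]{CE56}. We determine when such a theorem holds for divided power algebras over operads.

\subsubsection*{Divided power algebras}

B.~Fresse \cite{Fre00} attached to a reduced operad $\P$ a monad $\Ga(\P)$, built from invariants of the symmetric groups. Its algebras include restricted Lie algebras and Cartan's divided power algebras. Their Quillen cohomology was developed by I.~Dokas, M.~Frankland and S.~Ikonicoff \cite{DFI24}. A morphism of operads $f\colon\P\to\Q$ gives an enveloping functor $f_!$ and a comparison map
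\begin{equation}\label{eq:intro}
\HQ^n_{\Ga(\Q)}(f_!A;M)\longrightarrow\HQ^n_{\Ga(\P)}(A;f^*M).
\end{equation}
Those authors prove that it is an isomorphism in two cases: for $\Lie\to\As$ in characteristic $p$ \cite[Theorem~14.2]{DFI24}, and for the inclusion $\P\subset\A$ of a good triple $(\C,\A,\P)$, in the sense of J.-L.~Loday \cite{Lod08}, in characteristic zero \cite[Theorem~15.4]{DFI24}. They pose the problem of finding hypotheses under which the second result holds in positive characteristic. Loday had asked a related question about his structure theorem \cite{Lod11}.

\subsubsection*{Poincar\'e--Birkhoff--Witt theorems}

Both proofs in \cite{DFI24} follow S.~Priddy \cite{Pri70}: a PBW theorem shows that $f_!$ preserves weak equivalences, and this suffices by \cite[Proposition~4.12]{Fra15}. General PBW properties were studied by Mikhalev and Shestakov \cite{MS14}. Dotsenko and Tamaroff \cite{DT21} showed that a natural PBW isomorphism amounts to freeness of a right module, and gave a homological test for it in characteristic zero. Khoroshkin and Tamaroff \cite{KT20} showed, also in characteristic zero, that a filtered form of freeness makes $f_!$ preserve weak equivalences. We use these ideas. In characteristic $p$ there are two further difficulties. The PBW isomorphism need not be natural \cite{DT21}. Moreover, taking invariants is not exact, so a filtration of $\Q$ need not induce a useful filtration of $\Ga(\Q)$.

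\subsection*{Outline and main results}

Section~\ref{sec:prelim} contains the background. The remainder has three parts.

\textbf{Part I. General theory.} Sections~\ref{sec:flat} and~\ref{sec:comp} establish the exact condition.

\begin{theo*}[See Theorem~\ref{thm:main} and Corollary~\ref{cor:young}]
Let $f\colon\P\to\Q$ be a morphism of connected operads over any field. The following are equivalent.
\begin{enumerate}
\item The map \eqref{eq:intro} is an isomorphism for all $A$, $M$ and $n$.
\item For finite-dimensional trivial algebras and trivial coefficients, it is surjective in degree $1$ and injective in degree $2$.
\item For every $n$ and every Young subgroup $G\subset\Sy_n$, the following part of the bar construction is exact:
\[
(\Q\circ\P\circ\P)(n)^G\to(\Q\circ\P)(n)^G\to\Q(n)^G .
\]
\item The functor $f_!$ preserves weak equivalences.
\end{enumerate}
\end{theo*}

The equivalence of (1) and (4) holds for all reduced operads (Proposition~\ref{prop:reduced}). The map \eqref{eq:intro} only reaches Beck modules of the form $f^*M$. In Section~\ref{sec:beck} we give a range of degrees in which the cohomology does not depend on the nonlinear operations of the module (Theorem~\ref{thm:beck}). This extends the isomorphism to other coefficients.

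\textbf{Part II. Good triples.} Sections~\ref{sec:good} and~\ref{sec:counter} answer the question of \cite{DFI24}. Call a triple \emph{weakly good} if the canonical map $\varphi\colon\A\to\C^*$ is surjective. For example, $(\Com,\As,\Lie)$ is weakly good over every field, although in characteristic $p$ the map $\varphi$ has no equivariant section.

\begin{theo*}[See Corollary~\ref{cor:good} and Theorem~\ref{thm:counter}]
Let $(\C,\A,\P)$ be a weakly good triple over any field. If the $\Sy_n$-modules $\A(n)$ are projective, or if $\varphi$ has an equivariant section, then \eqref{eq:intro} is an isomorphism for $\P\subset\A$.

Some hypothesis is needed. For every prime $p$ there is a triple defined over $\mathbb Z$, good over $\mathbb Q$ and weakly good over every field, for which \eqref{eq:intro} fails to be injective in degree $2$ in characteristic $p$.
\end{theo*}

The first assertion contains both theorems of \cite{DFI24} quoted above.

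\textbf{Part III. Examples.} Section~\ref{sec:lie} treats restricted Lie algebras with arbitrary Beck coefficients. Section~\ref{sec:prelie} applies the criterion directly, without a triple.

\begin{theo*}[See Theorem~\ref{thm:prelie}]
Over any field, \eqref{eq:intro} is an isomorphism for each of the morphisms $\Lie\to\PL\to\Br\to\Dend$ and for their composites.
\end{theo*}

\subsection*{Conventions and notations}

We fix a field $\F$. Operads are symmetric and reduced, that is, $\P(0)=0$. An operad is \Def{connected} if $\P(1)=\F$. Gradings are by positive integers, called weights, except that a unit has weight $0$. A simplicial vector space is \Def{discrete} if $\pi_i=0$ for $i>0$.

\section{Preliminaries on Quillen cohomology}\label{sec:prelim}

Let $\FF$ be the category of endofunctors $R=\bigoplus_{n\ge1}R_n$ of vector spaces, where $R_n$ is a homogeneous strict polynomial functor of degree $n$ \cite{FS97}. We allow infinite-dimensional values, extend $R_n$ by filtered colimits, and call $n$ the weight. The category $\FF$ is abelian and closed under composition, and $R\mapsto RT$ is exact for each $T$. If $V$ is graded, then so is $R(V)$. For $k\ge2$, the weight $n$ part of $R_k(V)$ depends only on the weights $<n$ of $V$.

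A symmetric sequence $X$ with $X(0)=0$ gives two objects of $\FF$:
\[
S(X)(V)=\bigoplus_n(X(n)\ot V^{\ot n})_{\Sy_n},\qquad
\Ga(X)(V)=\bigoplus_n(X(n)\ot V^{\ot n})^{\Sy_n}.
\]
Both $S$ and $\Ga$ turn $\circ$ into composition of functors. For an operad $\P$, the norm $\Tr\colon S(\P)\to\Ga(\P)$ is a morphism of monads \cite[\S1.1]{Fre00}.

\begin{lemm}[Dold \cite{Dol58}]\label{lem:dold}
Every $R\in\FF$, applied degreewise, preserves weak equivalences of simplicial vector spaces. If a graded map $g$ is a weak equivalence in weights $<n$ and $k\ge2$, then $R_k(g)$ is a weak equivalence in weights $\le n$.
\end{lemm}

\begin{proof}
Weak equivalences of (graded) simplicial vector spaces are simplicial homotopy equivalences, and every functor preserves these. For the second claim, restrict $g$ to the weights $<n$.
\end{proof}

A \Def{reduced monad} is a monoid $T$ in $\FF$. It is \Def{connected} if the unit $\Id\to T_1$ is an isomorphism. In that case the projection $T\to\Id$ makes every vector space a \Def{trivial} $T$-algebra, and makes $\F$ a Beck module over every $T$-algebra $A$. We have $\Der(A,\F)=\Hom(\ind A,\F)$, where $\ind A$ is the cokernel of $T_{\ge2}(A)\to A$.

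For a right $T$-module $R$ in $\FF$ and a $T$-algebra $A$, write
\[
B^T_k(R,A)=RT^kA,\qquad \Tor^T_i(R,A)=\pi_iB^T_\bu(R,A)
\]
for the simplicial bar construction and its homotopy groups. The standard resolution $B^T_\bu(T,A)\to A$ is a cofibrant replacement. Thus $\HQ^n_T(A;M)=\pi^n\Der(B^T_\bu(T,A),M)$ for every Beck module $M$ over $A$.

Let $f\colon T\to T'$ be a morphism of reduced monads, and let $f_!$ be left adjoint to the restriction $f^*$. Then $f_!B^T_\bu(T,A)=B^T_\bu(T',A)$ is cofibrant and has $\pi_0=f_!A$. The morphism $f$ and the unit $A\to f^*f_!A$ define
\begin{equation}\label{eq:g}
g\colon B^T_\bu(T',A)\longrightarrow B^{T'}_\bu(T',f_!A).
\end{equation}
For a Beck module $M$ over $f_!A$, let $f^*M$ be its restriction, pulled back to $A$. Applying $\Der(-,M)$ to $g$ gives the \Def{comparison map}
\[
c^n\colon\HQ^n_{T'}(f_!A;M)\longrightarrow\HQ^n_T(A;f^*M).
\]
If $f_!$ preserves weak equivalences, then $g$ is a weak equivalence of cofibrant objects over $f_!A$, so all $c^n$ are isomorphisms \cite[Proposition~4.12]{Fra15}.

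\section{Flat morphisms}\label{sec:flat}

In this section the monads are connected. For a right $T$-module $R$, let $\Tor_i(R)\in\FF$ be the functor sending a trivial algebra $V$ to $\Tor^T_i(R,V)$. Short exact sequences of modules give long exact sequences. In the lowest weight of $R$, we have $\Tor_0(R)=R$. For a free module $XT$, an extra degeneracy shows that $\Tor_0(XT)=X$ and $\Tor_i(XT)=0$ for $i>0$.

\begin{defi}
A morphism $f\colon T\to T'$ is \Def{flat} if $T'$ has an exhaustive filtration by right $T$-submodules $0=F_0\subset F_1\subset\cdots$ with $F_k/F_{k-1}\cong X_kT$, where $X_k\in\FF$ is homogeneous of weight $k$.
\end{defi}

This is a version of the almost-freeness of \cite{KT20}. Necessarily $X_1=\Id$ and $f$ identifies $T$ with $F_1$, so flat morphisms are injective. The next lemma replaces the minimal resolution argument of \cite{DT21}, since the functors $X_k$ need not be projective.

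\begin{lemm}\label{lem:tor}
Let $R$ be a right $T$-module. If $\Tor_1(R)$ vanishes in weights $\le n$, then so does $\Tor_i(R)$ for every $i\ge1$. If $\Tor_1(T')=0$, then $f$ is flat.
\end{lemm}

\begin{proof}
We work in weights $\le n$ throughout. Suppose that $R_j=0$ for $j<k$. We use descending induction on $k$, the case $k>n$ being trivial. Let $K$, $J$ and $R'$ be the kernel, image and cokernel of the action map $\alpha\colon R_kT\to R$. Since $\alpha$ is bijective in weight $k$, both $K$ and $R'$ lie in weights $>k$.

The sequence $0\to K\to R_kT\to J\to0$ gives $\Tor_0(J)=R_k$ and $\Tor_1(J)\cong\Tor_0(K)$. In particular, $\Tor_0(J)\to\Tor_0(R)$ is injective. Hence $\Tor_1(R')$ is a quotient of $\Tor_1(R)=0$. By induction, $\Tor_i(R')=0$ for all $i\ge1$. The exact sequence
\[
\Tor_2(R')\to\Tor_1(J)\to\Tor_1(R)
\]
now gives $\Tor_0(K)=0$, whence $K=0$. So $R$ is an extension of $R'$ by $R_kT$, and $\Tor_i(R)=0$ for $i\ge1$.

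If $\Tor_1(R)$ vanishes in all weights, this shows that $\alpha$ is injective and that $\Tor_1(R')=0$. Starting from $R=T'$ and repeating with $R'$, we obtain the required filtration.
\end{proof}

\begin{prop}\label{prop:pbw}
If $f$ is flat, then $f_!A$ has a natural exhaustive filtration with first term $A$ and quotients $X_k(A)$. The functor $f_!$ preserves weak equivalences and injections.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:dold}, $B^T_\bu(X_kT,A)=X_k(B^T_\bu(T,A))$ is discrete with $\pi_0=X_k(A)$. The long exact sequences show that the spaces $\Tor^T_0(F_k,A)$ form the required filtration. Each $X_k$ preserves weak equivalences. It also preserves injections, since injections of vector spaces split.
\end{proof}

\section{Comparisons}\label{sec:comp}

The monads remain connected until Proposition~\ref{prop:reduced}. We first relate homotopy groups to indecomposables.

\begin{lemm}\label{lem:hur}
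Let $g\colon Y\to Y'$ be a map of graded simplicial $T'$-algebras which are degreewise free on graded spaces. If $g$ is a weak equivalence in weights $<n$, then so is $\ind g$, and $\cone(g)\to\cone(\ind g)$ is a quasi-isomorphism in weight $n$.
\end{lemm}

\begin{proof}
Filter a free algebra $T'(W)$ by the subspaces $T'_{\ge k}(W)$. This filtration is finite in each weight and is preserved by all maps of free algebras. Its quotients are naturally $T'_k(\ind T'(W))$. Suppose that $\ind g$ is a weak equivalence in weights $<m$. By Lemma~\ref{lem:dold}, so is $T'_k(\ind g)$ in weight $m$, for $k\ge2$. Hence $\cone(g)\to\cone(\ind g)$ is a quasi-isomorphism in weight $m$. Induction on $m\le n$ proves the lemma.
\end{proof}

\begin{theo}\label{thm:main}
For a morphism $f\colon T\to T'$ of connected monads, the following are equivalent.
\begin{enumerate}
\item The map $c^n$ is an isomorphism for every $n$, every $T$-algebra $A$ and every Beck module $M$ over $f_!A$.
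\item If $A$ is a finite-dimensional trivial algebra and $M=\F$, then $c^1$ is surjective and $c^2$ is injective.
\item $\Tor_1(T')=0$.
\item The morphism $f$ is flat.
\item The functor $f_!$ preserves weak equivalences.
\end{enumerate}
\end{theo}

\begin{proof}
We have proved (3)$\Rightarrow$(4)$\Rightarrow$(5)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is clear.

Suppose that (3) fails, and let $n$ be the lowest weight of $\Tor_1(T')$. Choose a finite-dimensional $V$ with $\Tor_1(T')_n(V)\neq0$, and regard it as a trivial algebra of weight $1$. Let $g\colon Y\to Y'$ be the map \eqref{eq:g} for $A=V$. Its target is discrete, and it is bijective on $\pi_0$. By Lemma~\ref{lem:tor}, it is a weak equivalence in weights $<n$. Lemma~\ref{lem:hur} then gives
\[
H_2(\cone(\ind g))_n\cong H_2(\cone g)_n\cong\pi_1(Y)_n\ne0 .
\]
So either $\pi_2(\ind g)$ is not surjective, or $\pi_1(\ind g)$ is not injective. For $M=\F$, the map $c^i$ is the transpose of $\pi_i(\ind g)$. Hence (2) fails.
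\end{proof}

\begin{coro}\label{cor:young}
Let $\P\to\Q$ be a morphism of connected operads. Then $\Ga(\P)\to\Ga(\Q)$ is flat if and only if
\begin{equation}\label{eq:young}
(\Q\circ\P\circ\P)(n)^G\xrightarrow{d_0-d_1+d_2}(\Q\circ\P)(n)^G\xrightarrow{d_0-d_1}\Q(n)^G
\end{equation}
is exact for all $n$ and all Young subgroups $G\subset\Sy_n$. Here the last face is given by the augmentation of $\P$, and the other faces by composition.

In characteristic $p$, it suffices to take the $G$ whose blocks have sizes that are powers of $p$. In characteristic zero, flatness means that $\Q$ is a free right $\P$-module.
\end{coro}

\begin{proof}
If $V$ has a basis with $s$ elements, then $(X(n)\ot V^{\ot n})^{\Sy_n}$ is the sum of the spaces $X(n)^{\Sy_{r_1}\times\dots\times\Sy_{r_s}}$ over $r_1+\dots+r_s=n$, naturally in $X$. So $\Tor_1(\Ga(\Q))(V)$ is a sum of homology groups of the complexes \eqref{eq:young}, and each of these occurs for some $V$.

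If $r=\sum_ja_jp^j$ in base $p$, then $\prod_j(\Sy_{p^j})^{a_j}$ has index prime to $p$ in $\Sy_r$. By transfer, every complex \eqref{eq:young} is a retract of one with blocks of the stated sizes. In characteristic zero $\FF$ is semisimple, so the surjections $F_k\to X_kT$ have right $T$-linear sections.
\end{proof}

\begin{lemm}\label{lem:cancel}
Let $f\colon T\to T'$ and $h\colon T'\to T''$ be morphisms, with $h$ flat. Then $f$ is flat if and only if $hf$ is flat.
\end{lemm}

\begin{proof}
Condition (5) is stable under composition. Conversely, suppose that $hf$ is flat, and let $Y=B^T_\bu(T',V)$ with $V$ trivial of weight $1$. Then $h_!Y=B^T_\bu(T'',V)$ is discrete. By Proposition~\ref{prop:pbw}, it contains $Y$, and $h_!Y/Y$ is filtered with quotients $X_k(Y)$ for $k\ge2$. If $Y$ is discrete in weights $<n$, then $h_!Y/Y$ is discrete in weight $n$ by Lemma~\ref{lem:dold}. So $Y$ is discrete in weight $n$ as well. By induction, $\Tor_1(T')=0$.
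\end{proof}

The converse of Frankland's sufficient condition does not require connectedness.

\begin{prop}\label{prop:reduced}
Conditions \textup{(1)} and \textup{(5)} of Theorem~\ref{thm:main} are equivalent for every morphism of reduced monads.
\end{prop}

\begin{proof}
Assume (1). Write $T_1=\Lambda\ot-$ and $T'_1=\Lambda'\ot-$ for algebras $\Lambda$ and $\Lambda'$. A $\Lambda$-module $V$ is a $T$-algebra on which $T_{\ge2}$ acts by zero; give it weight $1$. Let $g\colon Y\to Y'$ be the map \eqref{eq:g} for $A=V$. Every $\Lambda'$-module $M$ is likewise a Beck module over $f_!V$, with $\Der(Y,M)=\Hom_{\Lambda'}(\ind Y,M)$.

Taking $M$ injective, we see that $\ind g$ is a weak equivalence of graded simplicial free $\Lambda'$-modules. It is therefore a simplicial homotopy equivalence. The quotients of the filtration in Lemma~\ref{lem:hur} are functors of the free $\Lambda'$-module of indecomposables, so $g$ is a weak equivalence. Thus $B^T_\bu(T',V)$ is discrete.

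For an arbitrary algebra $A$, give $A$ weight $1$ and filter $B^T_\bu(T',A)$ by increasing weight. The associated graded object is $B^T_\bu(T',V)$, where $V$ is the $\Lambda$-module underlying $A$. So $B^T_\bu(T',A)$ is discrete. For a simplicial algebra $A_\bu$, it follows that $f_!A_\bu$ is naturally weakly equivalent to the diagonal of $B^T_\bu(T',A_\bu)$. This diagonal is homotopy invariant by Lemma~\ref{lem:dold}.
\end{proof}

\section{Arbitrary Beck modules}\label{sec:beck}

Let $\F$ have characteristic $p>0$, and let $T=\Ga(\P)$ with $\P$ connected. We use the operations $\beta_{x,\ul r}$ of \cite{Iko20}, indexed by $\ul r=(r_1,\dots,r_s)$ and $x\in\P(r_1+\dots+r_s)^{\Sy_{\ul r}}$. They have degree $r_j$ in the $j$-th argument, and their values on homogeneous elements of a graded space $W$ span $T(W)$. A derivation $D$ into a Beck module $M$ satisfies
\begin{equation}\label{eq:der}
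D\beta_{x,\ul r}(w_1,\dots,w_s)=\sum_{j=1}^s\sum_{l=1}^{r_j}\beta_{x,\ul r\circ_j(r_j-l,l)}(\bar w_1,\dots,\bar w_j,Dw_j,\bar w_{j+1},\dots,\bar w_s),
\end{equation}
where the bar denotes the image in the base algebra $A$ \cite[Proposition~7.2]{DFI24}. The terms with $1<l<p$ vanish. Indeed, $l!$ times such a term is an operation with $l$ arguments in $M$. The operations of degree $l=1$ in the module argument are the \Def{linear operations} of $M$.

Put $K_j=\Tor_j(\Id)\in\FF$. This is the Quillen homology of trivial algebras with trivial coefficients. If $f\colon T\to T'$ is flat, Lemma~\ref{lem:hur} gives a graded isomorphism
\begin{equation}\label{eq:K}
K_j(V)\cong\Tor^{T'}_j(\Id,f_!V).
\end{equation}

\begin{theo}\label{thm:beck}
Let $n\ge1$, and suppose that $K_j$ vanishes in weights $\ge pj$ for $j=n$ and $j=n+1$. Let $M$ and $M'$ be Beck modules over $A$ with the same underlying space and the same linear operations. Then there is a natural isomorphism $\HQ^n_T(A;M)\cong\HQ^n_T(A;M')$.

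In particular, if $f\colon T\to T'$ is flat and $M$ has the same underlying space and linear operations as $f^*N$, then $\HQ^n_T(A;M)\cong\HQ^n_{T'}(f_!A;N)$.
\end{theo}

\begin{proof}
The group $\HQ^n_T(A;M)$ is the cohomology of the normalized cochain complex $C^\bu$. Here $C^k$ consists of the linear maps $\psi\colon T^kA\to M$ that vanish on degenerate elements, and
\[
\delta^k\psi=D_\psi+\sum_{i=1}^{k+1}(-1)^i\psi d_i ,
\]
where $D_\psi\colon T(T^kA)\to M$ is the derivation extending $\psi$. Give the space $A$ weight $1$. We need two observations.

First, the restriction of $\delta\psi$ to weights $\le b$ depends only on the restriction of $\psi$ to those weights. So we have a quotient complex $C_{\le b}$, with kernel $C_{>b}$. The associated graded complex in weight $r$ is the one obtained from the trivial algebra structure on $A$ and trivial coefficients. Its cohomology in degree $j$ is $\Hom(K_j(A)_r,M)$. If $K_j$ vanishes in weights $>b$, then $H^j(C_{>b})=0$. Indeed, we can remove the components of a cocycle one weight at a time, and the corrections converge because $C^{j-1}$ is the product of its weight components.

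Second, \emph{in weights $<p(k+1)$ the map $\delta^k$ involves only the linear operations of $M$.} A tree with $k$ levels, none consisting only of identities, has at least $k+1$ leaves. So the normalized complex of the simplicial $\Sy_r$-module $\P^{\circ\bu}(r)$ is zero in degree $k$ when $r\le k$. The Dold--Kan splitting is equivariant, so every element of $T^kA$ of weight $\le k$ is a sum of degenerate elements. Thus $\psi\in C^k$ vanishes in weights $\le k$. Now apply \eqref{eq:der} to $D_\psi$, with homogeneous $w_j\in T^kA$. A nonzero term with $l\ge p$ forces $w_j$ to have weight at least $k+1$, so the total weight is at least $p(k+1)$. This proves the observation.

Put $b=pn-1$ and $b'=p(n+1)-1$. By the first observation, $H^n(C)\to H^n(C_{\le b'})$ is surjective and $H^n(C)\to H^n(C_{\le b})$ is injective. Hence
\[
\HQ^n_T(A;M)\cong\operatorname{im}\bigl(H^n(C_{\le b'})\to H^n(C_{\le b})\bigr).
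\]
This image is determined by $\delta^n$ in weights $\le b'$ and $\delta^{n-1}$ in weights $\le b$. By the second observation, these maps are the same for $M$ and $M'$. The last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Good triples of operads in any characteristic}\label{sec:good}

We use only the following part of the structure of a triple.

\begin{defi}
A \Def{triple} $(\C,\A,\P)$ consists of connected operads $\C$ and $\A$, with each $\C(n)$ finite-dimensional, a suboperad $\P\subset\A$, and a coaction $\rho\colon\A\to\C^*\circ\A$ of the dual cooperad. Write $\rho_k$ for the component of $\rho$ involving $\C^*(k)$. We require that $\rho$ be a map of right $\P$-modules, and that $\P=\bigcap_{k\ge2}\ker\rho_k$.

The maps $\rho_k\colon\A(k)\to\C^*(k)$ define $\varphi\colon\A\to\C^*$. The triple is \Def{weakly good} if $\varphi$ is surjective.
\end{defi}

Loday's hypotheses \cite{Lod08} are that the compatibility relations are distributive (H0), that free $\A$-algebras are naturally bialgebras (H1), and that $\varphi$ has a section compatible with the coalgebra structures (H2epi). The first two give a triple in the above sense. The coaction is the multilinear part of the coalgebra structure of free algebras. It is right $\P$-linear because, on primitive arguments, only the terms of a distributive relation with no cooperation survive.

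\begin{theo}\label{thm:good}
Let $(\C,\A,\P)$ be a triple. Suppose that there is a map of symmetric sequences $\tilde\rho\colon\A\to\A\circ\A$ whose composite with $\varphi\circ\A\colon\A\circ\A\to\C^*\circ\A$ is $\rho$. Then $\Ga(\P)\to\Ga(\A)$ is flat, and $X_k$ is the image of $\Ga(\varphi)_k\colon\Ga(\A)_k\to\Ga(\C^*)_k$.
\end{theo}

\begin{proof}
Write $T=\Ga(\P)$, $T'=\Ga(\A)$ and $Z_k=\Ga(\C^*)_k$, and let $X_k\subset Z_k$ be the stated image. For a vector space $V$, put $H=T'(V)$ and $L=T(V)$. Applying $\Ga$ to $\rho$ gives right $T$-linear maps
\[
\rho_k\colon H\to Z_k(H)=\Hom_{\Sy_k}(\C(k),H^{\ot k}),
\]
which make $H$ a $\C$-coalgebra. Since $\Ga$ is left exact, its space of primitives is $L$. Put $F_k=\bigcap_{j>k}\ker\rho_j$. This is an exhaustive filtration of $T'$ by right $T$-submodules, with $F_0=0$. The kernel of $\rho_k$ on $F_k$ is $F_{k-1}$. It remains to show that $\rho_k(F_k(V))=X_k(L)$.

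Let $x\in F_k(V)$. Apply to $x$ a cooperation of arity $k$, and then a cooperation of arity $\ge2$ on one tensor factor. The composite has arity $>k$, so the result is zero. Hence $\rho_k(x)\in Z_k(L)$. The existence of $\tilde\rho$ gives also $\rho_k(x)\in X_k(H)$. Choosing a linear retraction $H\to L$, we see that $Z_k(L)\cap X_k(H)=X_k(L)$. This proves one inclusion.

Conversely, $T'_k\subset F_k$, and $\rho_k$ restricts to $\Ga(\varphi)_k$ on $T'_k$. By right $T$-linearity, the composite
\[
T'_k(L)\longrightarrow F_k(V)\xrightarrow{\rho_k}Z_k(L)
\]
is $\Ga(\varphi)_k(L)$. Its image is $X_k(L)$.
\end{proof}

\begin{coro}\label{cor:good}
Let $(\C,\A,\P)$ be a weakly good triple over any field, and let $U$ be the enveloping functor from $\Ga(\P)$-algebras to $\Ga(\A)$-algebras. Suppose that each $\A(n)$ is a projective $\F[\Sy_n]$-module, or that $\varphi$ has an equivariant section. Then, for every $\Ga(\P)$-algebra $L$ and every Beck module $M$ over $U(L)$, the comparison map is an isomorphism
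\[
\HQ^*_{\Ga(\A)}(U(L);M)\cong\HQ^*_{\Ga(\P)}(L;f^*M).
\]
\end{coro}

\begin{proof}
The map $\varphi\circ\A$ is surjective. In the first case $\rho$ lifts by projectivity, and in the second case $\varphi\circ\A$ has a section. Apply Theorems~\ref{thm:good} and~\ref{thm:main}.
\end{proof}

\begin{ex}\label{ex:good}
The second hypothesis follows from (H2epi), and is automatic in characteristic zero. So the corollary contains \cite[Theorem~15.4]{DFI24}. The first hypothesis holds whenever $\A$ comes from a nonsymmetric operad, with no condition on $\C$ or $\P$. For $(\Com,\As,\Lie)$ in characteristic $p$, the algebra $U(L)$ is the augmentation ideal of the restricted enveloping algebra $u(L)$, and we recover \cite[Theorem~14.2]{DFI24}.
\end{ex}

\section{A good triple for which the comparison fails}\label{sec:counter}

Fix a prime $p$. Let $\A$ be the operad generated by an operation $m$ of arity $p$, subject to the following relation: $m(x_1,\dots,x_p)$ is symmetric in its arguments whenever one of them is a value of $m$. For $p=2$, this is the identity $x(yz)=(yz)x$.

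Consider rooted trees in which every vertex has $p$ inputs. Call a vertex \emph{extremal} if all its inputs are leaves. Then $\A(n)$ has a basis of such trees, with leaves labelled by $1,\dots,n$ and with a linear order on the inputs of each extremal vertex. Composition grafts trees, and forgets the order at a vertex that ceases to be extremal.

Let $\C$ be the free operad on one symmetric operation of arity $p$. It has the same basis without the orders. Denote the generating cooperation by $\Delta$, and impose the distributive relation
\[
\Delta\,m(x_1,\dots,x_p)=\sum_{\sigma\in\Sy_p}x_{\sigma(1)}\ot\dots\ot x_{\sigma(p)} .
\]
The right-hand side is symmetric, so this defines a bialgebra structure on free $\A$-algebras with primitive generators. Thus (H0) and (H1) hold. The coaction sends a tree to the sum of its decompositions $\tau_0(\tau_1,\dots,\tau_k)$, where the orders in $\tau_0$ are forgotten. The map $\varphi$ forgets all orders, so the triple is weakly good over every field. Over $\mathbb Q$, replacing $m$ by its average over $\Sy_p$ gives a coalgebra section of $\varphi$, so (H2epi) holds.

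In arity $>p$ the root is not extremal, and $\Delta$ is injective. Hence $\P(1)=\F$, the space $\P(p)$ is the augmentation ideal of $\A(p)=\F[\Sy_p]$, and all other $\P(n)$ vanish.

\begin{theo}\label{thm:counter}
Let $\F$ have characteristic $p$. Then $f\colon\Ga(\P)\to\Ga(\A)$ is not flat. There is a finite-dimensional trivial $\Ga(\P)$-algebra $V$ for which
\[
c^2\colon\HQ^2_{\Ga(\A)}(f_!V;\F)\to\HQ^2_{\Ga(\P)}(V;\F)
\]
is not injective.
\end{theo}

\begin{proof}
Write $T=\Ga(\P)$ and $T'=\Ga(\A)$. Given a basis of $W$, the space $T'(W)$ has a basis of orbit sums $[\tau]$. Here $\tau$ is a tree as above with leaves decorated by basis elements. Let $\Aut\tau$ be its group of automorphisms preserving the decorations and the orders. The orbit sums and the structure constants of $T'$ are defined over $\mathbb Z$. Over $\mathbb Q$, the norm identifies $[\tau]$ with $\tau/|\Aut\tau|$. A corolla has no nontrivial automorphism, since its inputs are ordered. So, if $\tau'$ is obtained from $\tau$ by substituting corollas for some of the decorations, then the monad product sends $[\tau]$ to
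\begin{equation}\label{eq:subst}
\frac{|\Aut\tau'|}{|\Aut\tau|}\,[\tau'] .
\end{equation}
Let $\tau_j(a)$ be the full tree of height $j$, with $p^j$ leaves all decorated by $a$. For $j=1,2,3$, its automorphism group has order $1$, $p!$ and $(p!)^{p+1}$ respectively.

The invariants of $\P(p)$ are spanned by $\sum_\sigma\sigma$. Thus the free algebra $L=T(\F a)$ has basis $a$ and $b=[\tau_1(a)]$. Since $T$ vanishes in weight $p^2$, the line $L_0=\F b$ is a trivial subalgebra of $L$. We claim that $[\tau_2(b)]$ is a nonzero element of the kernel of $f_!L_0\to f_!L$.

By \eqref{eq:subst}, its image in $f_!L=T'(\F a)$ is $(p!)^p[\tau_3(a)]=0$.

The space $T(L_0)$ has basis $b$ and $b'=[\tau_1(b)]$, and $f_!L_0$ is the cokernel of $d_0-d_1\colon T'T(L_0)\to T'(L_0)$. The relations are therefore the elements \eqref{eq:subst}, where $\tau$ is decorated by $b$ and $b'$, at least one $b'$ occurs, and each $b'$ is replaced by $\tau_1(b)$. If $\tau'=\tau_2(b)$, then the inputs of the root of $\tau$ are $s$ leaves $b'$ and $p-s$ copies of $\tau_1(b)$, with $1\le s\le p$. For $s<p$ we have $|\Aut\tau|=s!\,(p-s)!$, and the coefficient is $\binom ps$. For $s=p$ the tree $\tau$ is a corolla, and the coefficient is $p!$. All these coefficients vanish in $\F$. This proves the claim. By Proposition~\ref{prop:pbw}, $f$ is not flat.

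Finally, let $V$ be trivial, with $g$ as in \eqref{eq:g}. The normalized complex of $B^T_\bu(\Id,V)$ is $T_p(V)$ in degree $1$, so its $\pi_1$ lies in weight $p$. In weights $\le p$, the only term of positive degree in the normalized complex of $B^T_\bu(T',V)$ is $T_p(V)$, and it injects into $T'_p(V)$. So $g$ is a weak equivalence in these weights, and so is $\ind g$ by Lemma~\ref{lem:hur}. Hence $\pi_1(\ind g)$ is injective, and $c^1$ is surjective. By Theorem~\ref{thm:main}, $c^2$ fails to be injective for some finite-dimensional $V$.
\end{proof}

This example also shows that degree $2$ cannot be omitted from condition (2) of Theorem~\ref{thm:main}.

\section{Example: The operad \texorpdfstring{$\Lie$}{Lie}}\label{sec:lie}

Let $\F$ have characteristic $p>0$. A Beck module over a restricted Lie algebra $L$ is a pair $(M,\pi)$, where $M$ is a $u(L)$-module and $\pi\colon M\to M^L$ is $p$-semilinear \cite[Theorem~1.7]{Dok04}. The modules that come from $u(L)$-bimodules have $\pi=0$ \cite[Lemma~14.1]{DFI24}. Theorem~\ref{thm:beck} reaches the others.

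\begin{coro}\label{cor:lie}
For every Beck module $(M,\pi)$ over $L$ and every $n\ge2$, there is a natural isomorphism
\[
\HQ^n_{\RLie}(L;(M,\pi))\cong\Ext^{n+1}_{u(L)}(\F,M).
\]
\end{coro}

\begin{proof}
By Example~\ref{ex:good} and \eqref{eq:K}, $K_j(V)$ is the Quillen homology of the augmented associative algebra $u(V)$ with trivial coefficients. This is $\Tor^{u(V)}_{j+1}(\F,\F)$ \cite[\S3]{Qui70}. The algebra $u(V)$ is a tensor product of copies of $\F[x]/(x^p)$. For one copy, $\Tor$ has weight $pi$ in degree $2i$ and weight $pi+1$ in degree $2i+1$. So $K_j$ lies in weights $\le p(j+1)/2$, which is less than $pj$ for $j\ge2$.

An element of a free restricted Lie algebra that has degree one in a generator $y$ is a combination of brackets $[x_1,[\dots,[x_k,y]\dots]]$. So the linear operations of $(M,\pi)$ do not depend on $\pi$. Now $(M,0)=f^*N$, where $N$ is the bimodule $M$ with trivial right action. By Theorem~\ref{thm:beck}, the left-hand side is $\HQ^n_{\As}(u(L);N)$. This is the Hochschild cohomology group $\mathrm{HH}^{n+1}(u(L);N)\cong\Ext^{n+1}_{u(L)}(\F,M)$ \cite[Proposition~3.6]{Qui70}.
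\end{proof}

\begin{rema}
The range is sharp. Over $\F_p$, take $L$ trivial of dimension one and $(M,\pi)=(\F_p,\mathrm{id})$. Every extension of $L$ by this module splits, so $\HQ^1=0$, whereas $\Ext^2_{u(L)}(\F_p,\F_p)\ne0$.

Cohomology with these coefficients was introduced by B.~Pareigis \cite{Par68}, and was related to Quillen cohomology in \cite{Dok04}. Corollary~\ref{cor:lie} may be implicit in those works, and we claim no priority for this special case of Theorem~\ref{thm:beck}.
\end{rema}

The criterion also applies to the functors that freely adjoin divided powers, for which \cite[Propositions~12.2(1) and~13.3(1)]{DFI24} construct comparison maps.

\begin{prop}
For $p$ odd, the map $\HQ^*_{\RLie}(\hat L;M)\to\HQ^*_{\Lie}(L;\Tr^*M)$ is an isomorphism for every Lie algebra $L$ with $p$-envelope $\hat L$ and every Beck module $M$ over $\hat L$. The corresponding statement is false for algebras over the operad $\Lie$ when $p=2$, and for algebras over $\Com$ for every $p$.
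\end{prop}

\begin{proof}
For $p$ odd, $S(\Lie)\to\Ga(\As)$ satisfies condition (5) of Theorem~\ref{thm:main}, by the classical PBW theorem and Lemma~\ref{lem:dold}. Since $\Ga(\Lie)\to\Ga(\As)$ is flat, Lemma~\ref{lem:cancel} shows that $\Tr$ is flat. In the other two cases $\Tr$ kills $[x,x]$ or $x^p$. So it is not injective, and hence not flat.
\end{proof}

\section{Pre-Lie algebras versus dendriform algebras}\label{sec:prelie}

Pre-Lie algebras in characteristic $p$, and their divided powers, are studied in \cite{Dok13,Ces15}. In characteristic zero, functorial PBW theorems for their enveloping dendriform and brace algebras are due to Dotsenko--Tamaroff \cite{DT21} and Dotsenko--Foissy \cite{DF20}. We give a different argument, which works with divided powers over any field.

We recall some facts on brace algebras \cite{GV95,Cha02,Ron02}; all the formulas involved have integer coefficients. For a brace algebra $H$, the tensor coalgebra $\Tc(H)$ is naturally a bialgebra, with product
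\[
(x_1\cdots x_r)*(y_1\cdots y_s)=\sum y\cdots y\;x_1\{y\cdots y\}\;y\cdots y\;\cdots\;x_r\{y\cdots y\}\;y\cdots y .
\]
The sum is over all ways of distributing the $y_i$, in order. The braces make $H$ a right $\Tc(H)$-module, and the projection $\Tc(H)^+\to H$ from the augmentation ideal is a module map. The free brace algebra on $V$ has a basis of decorated planar rooted trees, so it is a free $\Tc(H)$-module on $V$. The operads $\Br$ and $\Dend$ are $\Sy$-free, so divided powers add nothing to them.

\begin{theo}\label{thm:prelie}
Over any field, the morphisms
\[
\Ga(\Lie)\to\Ga(\PL)\to\Ga(\Br)\to\Ga(\Dend)
\]
and their composites are flat. Hence all their comparison maps are isomorphisms.
\end{theo}

\begin{proof}
\emph{The morphism $\Br\to\Dend$.} Ronco's dendriform structure on $\Tc(H)^+$ gives a map of right $\Br$-modules $\Dend\to\As^*\circ\Br$. It is surjective, because the braces are dendriform operations and every word is an iterated dendriform product of its letters. In arity $n$, both sides have dimension $n!$ times the $n$-th Catalan number. So the map is bijective over any field, and $\Ga(\Dend)\cong\Ga(\As^*)\Ga(\Br)$ is a free right module.

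By Lemma~\ref{lem:cancel}, it now suffices to prove that $f\colon\Ga(\P)\to\Ga(\Br)$ is flat for $\P=\PL$ and for $\P=\Lie$.

\emph{A formula for the enveloping algebra.} Let $L$ be free on $W$, and let $H=f_!L$. We construct a map of bialgebras $D(L)\to\Tc(H)$ and a map of right $D(L)$-modules $E(L)\to H$, where $E(L)$ is free on $W$.

For $\P=\PL$, put $D(L)=\bigoplus_{k\ge0}(L^{\ot k})^{\Sy_k}$ and $E(L)=L$. The morphism $\PL\to\Br$ sends a labelled rooted tree to the sum of its planar structures. Likewise, send a labelled forest to the sum of its planar structures, including the orders of its trees. These sums are closed under deconcatenation, under $*$, and under the braces: the last two operations graft the trees of the second forest in all possible ways, as in \cite{OG08}. Moreover, a rooted tree is uniquely a root with a forest grafted on it. Applying $\Ga(-)(W)$ to these statements, we find that $D(L)$ is a sub-bialgebra of $\Tc(H)$, and that $L$ is a $D(L)$-submodule of $H$, free on $W$.

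For $\P=\Lie$, let $D(L)=u(L)$, which is the tensor algebra on $W$, and let $E(L)$ be its augmentation ideal. The inclusion $W\subset H$ extends to a bialgebra map $u(L)\to\Tc(H)$. Since $x*y-y*x=x\{y\}-y\{x\}$, its multilinear part restricts to the operad map $\Lie\to\Br$. Applying $\Ga$, we see that it restricts to the canonical map $L\to H$. The module map is the composite $E(L)\to\Tc(H)^+\to H$.

In both cases the constructions are natural for all morphisms of free $\Ga(\P)$-algebras. We obtain a natural isomorphism
\begin{equation}\label{eq:hopf}
E(L)\ot_{D(L)}\Tc(H)\cong H,
\end{equation}
since both sides are free $\Tc(H)$-modules on $W$.

\emph{Induction on the weight.} Let $L_\bu$ be the standard resolution of a trivial algebra $V$ of weight $1$. Put $H_\bu=f_!L_\bu$ and $\bar H=\pi_0H_\bu$. Both $D(L_\bu)$ and $E(L_\bu)$ are discrete, by Lemma~\ref{lem:dold} for $\PL$ and by Example~\ref{ex:good} for $\Lie$. Denote their $\pi_0$ by $\bar D$ and $\bar E$.

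The bialgebra map $\bar D\to\Tc(\bar H)$ is injective. Indeed, in both cases the space of primitives of $\bar D$ is $V$, which is the weight $1$ part of $\bar H$. A connected graded bialgebra is free as a module over a sub-bialgebra \cite[Theorem~4.4]{MM65}; one may double the weights to avoid the signs used there. So $\Tc(\bar H)$ is a free left $\bar D$-module.

Suppose that $H_\bu$ is discrete in weights $<n$. By \eqref{eq:hopf} and the freeness of $E(L)$ over $D(L)$, the object $H_\bu$ is weakly equivalent to the diagonal of the two-sided bar construction
\[
[j]\longmapsto E(L_\bu)\ot D(L_\bu)^{\ot j}\ot\Tc(H_\bu).
\]
Since $E(L_\bu)$ has positive weights, the weight $n$ part involves $H_\bu$ only in weights $<n$. By the K\"unneth theorem, for each $j$ this part is discrete, and its $\pi_0$ is the weight $n$ part of $\bar E\ot\bar D^{\ot j}\ot\Tc(\bar H)$. Therefore
\[
\pi_i(H_\bu)_n\cong\Tor_i^{\bar D}(\bar E,\Tc(\bar H))_n=0\qquad\text{for }i>0 .
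\]
So $H_\bu$ is discrete, and condition (3) of Theorem~\ref{thm:main} holds.
\end{proof}

\end{document}
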